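\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the switchable Ratner property\\ for logarithmic flows over interval exchanges of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanigowski and Ku\l{}aga-Przymus proved that a special flow over an interval exchange $T$ of bounded type, under a roof with symmetric logarithmic singularities, has the switchable Ratner property. We give a short proof of this theorem. Bounded type is used only through the fact that the discontinuities of $T^n$ are at least $c/n$ apart. Everything else is derived from this by elementary arguments, including the cancellation estimate for the derivative of the roof, which the original proof imports from the work of Ulcigrai.
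\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
This paper is about the way nearby orbits separate in special flows over interval exchange transformations (IETs), when the roof has symmetric logarithmic singularities. Such flows model minimal area-preserving flows on surfaces whose fixed points are simple saddles. Ulcigrai showed that they are typically weakly mixing~\cite{U1} and not mixing~\cite{U2}. For IETs of bounded type, Kanigowski and Ku\l{}aga-Przymus~\cite{KK} showed that they have a form of Ratner's property. Our aim is to prove this last result directly, without computations with the Rauzy--Veech induction.

\subsection{Ratner's property and its consequences}
Ratner~\cite{Ra} found that two nearby horocycle orbits drift apart, in the direction of the flow, by a definite amount, and that this drift stays nearly constant for a fixed proportion of the elapsed time. Fr\k{a}czek and Lema\'nczyk~\cite{FL} brought a version of this property to special flows over rotations. If the roof is unbounded, a singularity may tear the two orbits apart before the drift is seen. Fayad and Kanigowski~\cite{FK} therefore allowed the drift to occur either in the future or in the past, depending on the pair of points. This is the \emph{switchable Ratner property}, or SWR-property. It was established for typical IETs and asymmetric logarithmic roofs in~\cite{KKU}.

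The SWR-property forces every non-product ergodic joining with another ergodic flow to be a finite extension of that flow~\cite{FK}. In~\cite{KK} this is combined with weak mixing~\cite{U1}, absence of partial rigidity~\cite{Ku} and a criterion from~\cite{FL} to deduce mild mixing. We do not revisit that deduction.

\subsection{Main result and earlier work}
We prove the main theorem of~\cite{KK}. The terms are defined in Sections~\ref{se:bt}--\ref{se:swr}.

\begin{theorem}\label{main}
Let $T$ be an IET of bounded type, and let $f>0$ have symmetric logarithmic singularities at a subset of the discontinuities of $T$. Then the special flow $(T^f_t)_{t\in\R}$ has the SWR-property. More precisely, there is a compact set $P\subset\R\setminus\{0\}$ such that the $sR(t_0,P)$-property holds for every $t_0>0$.
\end{theorem}

The proof in~\cite{KK} first uses Rauzy--Veech towers to show that $T$ has balanced partition lengths. It then quotes Ulcigrai's cancellation estimate \cite[Proposition~4.1]{U2}, which is stated for almost every IET, with a remark that it remains valid for bounded type. That estimate applies along towers, so orbits have to be fitted to the towers of $T$ and $T^{-1}$. Finally, weak mixing and a criterion adapted from~\cite{FK} are quoted to pass from the base to the flow.

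None of these inputs is used here. Apart from the theorems of Birkhoff and Egorov and Keane's minimality theorem, we quote only the standard description of bounded type by gaps between discontinuities (Proposition~\ref{gap}), which \cite{KK} also quotes. The main simplification is that the cancellation estimate is obtained for \emph{arbitrary} orbit segments, by integrating a discrepancy bound for intervals (Propositions~\ref{discrepancy} and~\ref{cancel}). The rest of the argument then treats both directions of time at once.

Several ideas are borrowed. The plan of Section~\ref{se:proof} (choose a direction of time, create the drift by one close visit to a singularity, then keep it) is that of~\cite{FK,KK}. Proposition~\ref{criterion} is a variant of the criteria in~\cite{FL,FK,KK}. That cancellations come from a power saving in equidistribution is Ulcigrai's idea~\cite{U2}. Lemma~\ref{return}(a) is in~\cite{KM}, and the harmonic series argument for Lemma~\ref{return}(b) goes back to Boshernitzan (see~\cite{BBL}). The contraction argument for Proposition~\ref{discrepancy} is in the manner of Lagarias and Pleasants~\cite{LP}; related bounds for IETs appear in~\cite{CC,CR}. All of these steps are proved below.

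\section{Basic definitions}

\subsection{Special flows}
Let $T$ be a bijection of $I=[0,1)$ preserving Lebesgue measure, which we denote by $|\cdot|$. The Birkhoff sums $h^{(j)}$, $j\in\Z$, of a function $h$ are determined by
\[
h^{(0)}=0,\qquad h^{(j+1)}=h^{(j)}+h\circ T^j .
\]
Let $f>0$ be integrable, with integral $\bar f$. The \emph{special flow} acts on $I^f=\{(x,s):0\le s<f(x)\}$ by
\[
T^f_t(x,s)=\bigl(T^jx,\;s+t-f^{(j)}(x)\bigr)\quad\text{if } f^{(j)}(x)\le s+t<f^{(j+1)}(x).
\]
It preserves the normalized Lebesgue measure $\mu$ on $I^f$, and it is ergodic if $T$ is. We use the metric $d^f((x,s),(y,s'))=|x-y|+|s-s'|$. The proof is unchanged if $|x-y|$ is replaced by the distance on $\R/\Z$, because we only start from points bounded away from $0$ and $1$.

\subsection{Interval exchange transformations}
Let $0=\beta_0<\beta_1<\dots<\beta_d=1$, where $d\ge2$. An IET is a bijection $T$ of $I$ that is a translation on each interval $[\beta_{i-1},\beta_i)$. Put
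\[
D=\{\beta_1,\dots,\beta_{d-1}\},\qquad \Sigma=D\cup\{0,1\}.
\]
As is implicit in the definition of bounded type, $T$ is assumed to be irreducible and to satisfy the \emph{Keane condition}: the points $T^j\beta$, with $j\in\Z$ and $\beta\in D$, are pairwise distinct. Then $T^{-1}0\in D$, and every forward orbit is dense~\cite{Ke}.

Let $\cP_1$ be the partition into the exchanged intervals, and let
\[
\cP_n=\cP_1\vee T^{-1}\cP_1\vee\dots\vee T^{-(n-1)}\cP_1.
\]
Its atoms are the half-open intervals with left endpoints $0$ and $T^{-j}\beta$, where $\beta\in D$ and $0\le j<n$. There are more than $n$ of them. On each atom, $T^j$ is a translation for $0\le j\le n$.

\section{IETs of bounded type}\label{se:bt}
Group the steps of the Rauzy--Veech induction of $T$ into successive maximal blocks in which at most $d-1$ letters win, as in~\cite{MMY}. The IET is of \emph{bounded type} if the matrices of these blocks have bounded norms. We use this condition only in the following equivalent form.

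\begin{proposition}[{\cite[Main Theorem (i)]{KM}; see also \cite{HMU}}]\label{gap}
An IET $T$ is of bounded type if and only if there is $c\in(0,1]$ such that
\begin{equation}\label{eq:gap}
|J|\ge c/n\qquad\text{for all } n\ge1 \text{ and } J\in\cP_n.
\end{equation}
\end{proposition}

From now on $T$ and $c$ are fixed and satisfy~\eqref{eq:gap}. We first bound return and entrance times.

\begin{lemma}\label{return}
\begin{enumerate}[(a)]
\item For all $x\in I$ and $n\ge1$ we have $|T^nx-x|\ge c/(2n)$.
\item There is $K\ge1$ such that, for every $x\in I$ and every interval $U\subset I$ of positive length, $T^rx\in U$ for some $0\le r<K/|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x\in J\in\cP_n$. The map $T^n$ translates $J$ by $\tau=T^nx-x\ne0$. The set $J\setminus T^{-n}J$ has measure $\min(|\tau|,|J|)>0$ and is a union of atoms of $\cP_{2n}$. Hence $|\tau|\ge c/(2n)$.

(b) Fix $J\in\cP_n$, and let $E_r$ be the set of points whose forward orbit first meets $J$ at time $r\ge0$. These sets partition $I$. Each $E_r$ is a union of atoms of $\cP_{n+r}$, and $TE_{r+1}\subset E_r$. So if $E_r\neq\emptyset$, then
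\[
1\ge\sum_{i=0}^r|E_i|\ge\sum_{i=0}^r\frac{c}{n+i}>c\log\frac{n+r}{n}.
\]
Thus $n+r<Rn$, where $R=\lceil e^{1/c}\rceil$. In particular, every orbit enters every atom of $\cP_n$ in fewer than $Rn$ steps.

It also follows that each atom of $\cP_{Rn}$ lies in one $E_r$, so it is no longer than $J$. Taking for $J$ a shortest atom of $\cP_n$, we see that all atoms of $\cP_{Rn}$ have length at most $1/n$. Now let $n=\lceil3/|U|\rceil\le4/|U|$. The atom of $\cP_{Rn}$ containing the midpoint of $U$ lies in $U$, and every orbit enters it in fewer than $R^2n$ steps. So $K=4R^2$ will do.
\end{proof}

Part (a) of the next lemma will choose the direction of time. Part (b) says that close visits to $\Sigma$ are isolated. The time $j=1$ has to be excluded there because $T\beta$ may be $0$.

\begin{lemma}\label{twosided}
Let $n\ge1$.
\begin{enumerate}[(a)]
\item Every interval $U\subset I$ with $|U|<c/(2n)$ lies in an atom of $\cP_n$ or in an atom of $T^n\cP_n$.
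\item If $\beta\in D$, $0\le t\le c/(4n)$, $|j|<n$ and $j\ne0,1$, then $T^j(\beta+t)$ is at distance at least $c/(4n)$ from $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The atoms of $\cP_n\vee T^n\cP_n=T^n\cP_{2n}$ are intervals of length at least $c/(2n)$, on which $T^j$ is a translation for $|j|\le n$. The set $F$ of their endpoints is therefore $c/(2n)$-separated. It contains $\Sigma$, and it contains $T^j\beta$ as a left endpoint for $\beta\in D$ and $|j|<n$.

(a) Otherwise $U$ contains a nonzero left endpoint of an atom of $\cP_n$ and a left endpoint of an atom of $T^n\cP_n$. The first has the form $T^{-i}\beta$ with $i\ge0$, $\beta\in D$. Since $0\in TD$, the second has the form $T^j\beta'$ with $j\ge1$, $\beta'\in D$. By the Keane condition they are distinct. Both belong to $F$, so $|U|\ge c/(2n)$, a contradiction.

(b) The points $\beta$ and $\beta+t$ lie in the same atom of $T^n\cP_{2n}$, so $T^j(\beta+t)=T^j\beta+t$. By the Keane condition, $T^j\beta\in F\setminus\Sigma$. Its distance from $\Sigma$ is thus at least $c/(2n)$.
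\end{proof}

\begin{proposition}\label{discrepancy}
There are $C>0$ and $\theta\in(0,1)$ such that, for every interval $U\subset I$ of positive length, every $x\in I$ and every $m\ge0$,
\[
\bigl|\one_U^{(m)}(x)-m|U|\bigr|\le C\,(1+m|U|)^\theta .
\]
In particular, $T$ is ergodic.
\end{proposition}

\begin{proof}
Let $\psi$ be either of the functions $\pm(\one_U-|U|)$, and put
\[
\omega(n)=\sup\{\psi^{(m)}(x):x\in I,\ 0\le m\le n\}\ge0,\qquad q=\lceil4K/c\rceil+3.
\]
We claim that, for all $n\ge1$,
\begin{equation}\label{eq:contract}
\omega(qn)\le(q-1)\,\omega(n)+2.
\end{equation}

Since $\psi$ has mean zero, $\psi^{(2n)}(x_0)\le0$ for some $x_0$. Choose an interval $J\ni x_0$ of length $c/(4n)$ inside an atom of $\cP_{2n}$. The intervals $T^jJ$, $0\le j<2n$, are disjoint by Lemma~\ref{return}(a). At most two of them contain an endpoint of $U$, and $\psi$ is constant on each of the others. Hence $\psi^{(2n)}\le2$ on $J$.

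Take $x\in I$ and $m\le qn$. If $m\le(q-1)n$, then $\psi^{(m)}(x)\le(q-1)\omega(n)$. Suppose that $m>(q-1)n$. By Lemma~\ref{return}(b), $T^rx\in J$ for some $0\le r\le(q-3)n$. The times in $[r,r+2n)\subset[0,m)$ contribute at most $2$ to $\psi^{(m)}(x)$. The other times form two intervals of total length at most $(q-2)n$, which can be cut into at most $q-1$ pieces of length at most $n$. This proves~\eqref{eq:contract}.

Let $n_0=\lceil1/|U|\rceil\le2/|U|$. By Lemma~\ref{return}(a), visits to $U$ are at least $c/(2|U|)$ steps apart. So, for either sign of $\psi$, we have $\omega(n_0)\le1+4/c$. By~\eqref{eq:contract}, $\omega(qn)+2\le(q-1)(\omega(n)+2)$, and therefore
\[
\omega(q^in_0)\le\frac7c\,(q-1)^i=\frac7c\,q^{i\theta},\qquad\text{where }\theta=\frac{\log(q-1)}{\log q}.
\]
Given $m$, take the least $i\ge0$ with $q^i\ge m|U|$. Then $m\le q^in_0$ and $q^i\le q(1+m|U|)$, which gives the bound with $C=7q/c$. Ergodicity follows because indicators of intervals span a dense subspace of $L^2$.
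\end{proof}

\section{The roof function}\label{se:roof}
We say that $f$ has \emph{symmetric logarithmic singularities at a subset of the discontinuities of $T$} if it is of class $C^1$ on each interval $(\beta_{i-1},\beta_i)$ and satisfies there
\begin{equation}\label{eq:roof}
f'(x)=-\frac{a_i}{x-\beta_{i-1}}+\frac{b_i}{\beta_i-x}+O(1),
\end{equation}
where $a_i,b_i\ge0$ and $\sum_i a_i=\sum_i b_i>0$. Such a function is integrable. Its values on $\Sigma$ play no role.

The roofs in~\cite{KK} are piecewise $C^2$ and satisfy
\[
f'(x)=-\sum_i\frac{a_i}{\{x-\beta_{i-1}\}}+\sum_i\frac{b_i}{\{\beta_i-x\}}+g(x),
\]
where $\{\cdot\}$ is the fractional part and $g$ has bounded variation. They satisfy~\eqref{eq:roof}, because on $(\beta_{i-1},\beta_i)$ all terms with index other than $i$ are bounded.

\begin{proposition}\label{cancel}
There is $H>0$ with the following property. If $0<\rho\le c$ and the points $x,Tx,\dots,T^{m-1}x$ are at distance at least $\rho$ from $\Sigma$, then
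\[
|(f')^{(m)}(x)|\le H\,(m+1/\rho).
\]
\end{proposition}

\begin{proof}
Every exchanged interval has length at least $c$. For $0<t\le c$ put
\[
h_t=\sum_{i=1}^d\bigl(b_i\one_{(\beta_i-t,\,\beta_i)}-a_i\one_{(\beta_{i-1},\,\beta_{i-1}+t)}\bigr).
\]
By symmetry, $h_t$ has mean zero. So Proposition~\ref{discrepancy} gives $|h_t^{(m)}|=O(1+(mt)^\theta)$. For $u\ge\rho$ we have
\[
\int_\rho^c\one_{\{t>u\}}\,\frac{dt}{t^2}=\max\Bigl(\frac1u-\frac1c,\,0\Bigr).
\]
Hence, by~\eqref{eq:roof}, $f'=\int_\rho^ch_t\,t^{-2}\,dt+O(1)$ at all points at distance at least $\rho$ from $\Sigma$. All implied constants depend only on $T$ and $f$. Summing along the orbit and using $\theta<1$, we obtain
\[
(f')^{(m)}(x)=O\Bigl(m+\int_\rho^\infty\frac{1+(mt)^\theta}{t^2}\,dt\Bigr)
=O\bigl(m+\rho^{-1}+m^\theta\rho^{\theta-1}\bigr).
\]
Finally, $m^\theta\rho^{\theta-1}\le m+1/\rho$.
\end{proof}

\section{SWR-property}\label{se:swr}

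\begin{definition}[\cite{FK}]
Let $P\subset\R\setminus\{0\}$ be compact and let $t_0>0$. The ergodic flow $(T_t^f)$ has the \emph{$sR(t_0,P)$-property} if, for all $\vep>0$ and $N\in\N$, there are $\kappa=\kappa(\vep)>0$, $\delta=\delta(\vep,N)>0$ and a set $Z=Z(\vep,N)$ with $\mu(Z)>1-\vep$ such that the following holds. Whenever $z,z'\in Z$ lie on different orbits and $d^f(z,z')<\delta$, there are integers $M,L\ge N$ with $L/M\ge\kappa$, a number $p\in P$ and a sign $\sigma\in\{1,-1\}$ for which
\[
\#\bigl\{i\in[M,M+L]\cap\Z: d^f(T^f_{\sigma it_0}z,\,T^f_{\sigma it_0+p}z')<\vep\bigr\}>(1-\vep)L.
\]
The flow has the \emph{SWR-property} if, for some $P$, this is true for uncountably many $t_0$.
\end{definition}

\subsection{SWR-property for special flows}
The following criterion reduces the property to a statement about Birkhoff sums.

\begin{proposition}\label{criterion}
Let $T$ be ergodic and let $P\subset\R\setminus\{0\}$ be compact. Suppose that for each $\vep>0$ there is $\kappa>0$ with the following property. Whenever $x,y\in[\vep,1-\vep]$ and $\eta=|x-y|>0$ is small enough in terms of $\vep$, there are $p\in P$ and an interval of integers $W=[j_1,j_2]$ such that:
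\begin{enumerate}[(i)]
\item $j_2-j_1\ge\kappa/\eta$, and $W$ or $-W$ is contained in $[\kappa/\eta,1/\eta]$;
\item $|T^jx-T^jy|=\eta$ and $|f^{(j)}(y)-f^{(j)}(x)-p|<\vep$ for all $j\in W$.
\end{enumerate}
Then $(T_t^f)$ has the $sR(t_0,P)$-property for every $t_0>0$.
\end{proposition}

\begin{proof}
Fix $t_0$, $\vep$ and $N$. For $\vep'\in(0,\vep/3)$, the set $B=\{T^f_u(x,0):x\in I,\ |u|\le2\vep'\}$ has measure at most $4\vep'/\bar f$. Choose $\vep'$, in terms of $\vep$ alone, so that
\[
\mu(B)<\vep^2/8,\qquad\mu\{(x,s):x\notin[\vep',1-\vep']\}<\vep/4.
\]
Let $\kappa$ be the constant that the hypothesis provides for $\vep'$.

For $z=(x,s)$ let $t_j(z)=f^{(j)}(x)-s$. These are the times at which the orbit of $z$ crosses the base. By Birkhoff's theorem, for almost every $z$ and both signs $\sigma$,
\begin{equation}\label{eq:birkhoff}
\lim_{|j|\to\infty}\frac{t_j(z)}{j}=\bar f,\qquad
\lim_{m\to\infty}\frac1m\sum_{i=0}^{m-1}\one_B(T^f_{\sigma it_0}z)=\phi(z),
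\end{equation}
where $\phi\ge0$ has integral $\mu(B)$. Thus $\mu\{\phi\ge\vep/2\}<\vep/4$. By Egorov's theorem there is a set $Z$ with $\mu(Z)>1-\vep$ on which $x\in[\vep',1-\vep']$, $\phi<\vep/2$, and the limits~\eqref{eq:birkhoff} are uniform.

Let $z=(x,s)$ and $z'=(y,s')$ be points of $Z$ on different orbits with $d^f(z,z')<\delta$, where $\delta<\vep'$ is small. Then $0<\eta=|x-y|<\delta$. Take $p$ and $W=[j_1,j_2]$ from the hypothesis, and write $t_j=t_j(z)$, $t_j'=t_j(z')$. By (ii),
\[
|t_j'-t_j-p|<2\vep'\qquad(j\in W).
\]
Suppose that $t\in[t_{j_1},t_{j_2}]$ and $T_t^fz\notin B$. Then $t_j+2\vep'<t<t_{j+1}-2\vep'$ for some $j$ with $j,j+1\in W$, and so $t_j'<t+p<t_{j+1}'$. Therefore
\begin{equation}\label{eq:close}
d^f(T_t^fz,T_{t+p}^fz')=d^f\bigl((T^jx,t-t_j),(T^jy,t+p-t_j')\bigr)<\eta+2\vep'<\vep.
\end{equation}

It remains to count such times. Let $\sigma$ be the sign of the elements of $W$, and let $M,\dots,M+L$ be the integers $i$ with $\sigma it_0\in[t_{j_1},t_{j_2}]$. By (i) and~\eqref{eq:birkhoff}, uniformly as $\eta\to0$,
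\[
M=\frac{\bar f}{t_0}\min_{j\in W}|j|+o(1/\eta),\qquad L=\frac{\bar f}{t_0}(j_2-j_1)+o(1/\eta).
\]
Both $\min_{j\in W}|j|$ and $j_2-j_1$ lie in $[\kappa/\eta,1/\eta]$. So $M,L\ge N$ and $L/M\ge\kappa/2$ if $\delta$ is small enough. By~\eqref{eq:birkhoff} again, the number of $i\in[M,M+L]$ with $T^f_{\sigma it_0}z\in B$ is $\phi(z)L+o(1/\eta)$, which is less than $\vep L$ for small $\delta$. For all the other $i$, \eqref{eq:close} holds with $t=\sigma it_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{se:proof}

\subsection{The idea of the proof}
Take two points at distance $\eta$. In one of the two directions of time they travel together, and stay $\eta$ away from $\Sigma$, for a number of steps of order $1/\eta$. During that time their drift is bounded, by Proposition~\ref{cancel}. On the way they pass within $O(\eta)$ of a singularity, where the drift jumps by a definite amount. So the drift is bounded away from zero either just before or just after the jump. Close visits are isolated, so by Proposition~\ref{cancel} again the drift is nearly constant on each side of the jump.

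\subsection{Proof}
By Proposition~\ref{discrepancy}, $T$ is ergodic. We verify the remaining hypothesis of Proposition~\ref{criterion}.

\subsubsection{Choice of the constants}
Pick $i$ with $a_i>0$. Let $\beta=\beta_{i-1}$ if $i\ge2$, and $\beta=T^{-1}0$ if $i=1$. Then $\beta\in D$, and one of $\beta$, $T\beta$ equals $\beta_{i-1}$. By~\eqref{eq:roof}, $f'$ is bounded above immediately to the right of any point of $I$. Hence, with $a=a_i/2$,
\begin{equation}\label{eq:sing}
(f')^{(2)}(\beta+t)=f'(\beta+t)+f'(T\beta+t)\le-a/t\qquad\text{for all small }t>0.
\end{equation}
Set
\[
A=1+\frac{25K}{c},\qquad P=\Bigl\{p\in\R:\frac{a}{2A}\le|p|\le2H\Bigr\},
\]
and, given $\vep>0$,
\[
\kappa=\min\Bigl(\frac{c}{16A},\frac{c\,\vep}{20H}\Bigr).
\]
Let $x,y\in[\vep,1-\vep]$. Since $P=-P$, we may assume that $y=x+\eta$ with $\eta>0$. Throughout, $\eta$ is small in terms of $T$, $f$ and $\vep$. Put
\[
n=\Bigl\lfloor\frac{c}{7\eta}\Bigr\rfloor,\qquad \ell=\Bigl\lceil\frac\kappa\eta\Bigr\rceil,\qquad\Delta_j=f^{(j)}(y)-f^{(j)}(x).
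\]
Then $2\le\ell\le2\kappa/\eta$. Since $\kappa\le c/400$, we also have $\ell+2\le n/6$.

\subsubsection{Choice of the direction of time}
The interval $U=[x-\eta,y+\eta]\subset I$ has length $3\eta<c/(2n)$. By Lemma~\ref{twosided}(a), it lies in an atom of $\cP_n$ or of $T^n\cP_n$. Let $[n_1,n_2]$ be $[0,n]$ in the first case and $[-n,0]$ in the second. For $n_1\le j\le n_2$ the map $T^j$ translates $U$. For $n_1\le j<n_2$ the interval $T^jU$ lies in one exchanged interval, so $T^j[x,y]$ is at distance at least $\eta$ from $\Sigma$. Consequently,
\begin{equation}\label{eq:integral}
\Delta_{j'}-\Delta_j=\int_x^y(f')^{(j'-j)}(T^j\xi)\,d\xi\qquad(n_1\le j\le j'\le n_2).
\end{equation}
Since $\Delta_0=0$, Proposition~\ref{cancel} with $\rho=\eta$ gives
\begin{equation}\label{eq:bounded}
|\Delta_j|\le H\eta\,(n+1/\eta)\le2H\qquad(n_1\le j\le n_2).
\end{equation}

\subsubsection{Detecting the drift}
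The middle third of $[n_1,n_2]$ contains at least $c/(25\eta)$ integers. By Lemma~\ref{return}(b), one of them, say $k$, satisfies $T^kx\in(\beta,\beta+25K\eta/c)$. Thus
\begin{equation}\label{eq:visit}
T^k[x,y]\subset(\beta,\beta+A\eta).
\end{equation}
By~\eqref{eq:integral} and~\eqref{eq:sing}, $\Delta_{k+2}-\Delta_k\le-a/A$. Together with~\eqref{eq:bounded}, this shows that $\Delta_k\in P$ or $\Delta_{k+2}\in P$. Define
\[
(p,W)=\begin{cases}
\bigl(\Delta_k,\ [k-\ell,\,k]\bigr)&\text{if }\Delta_k\in P,\\[2pt]
\bigl(\Delta_{k+2},\ [k+2,\,k+2+\ell]\bigr)&\text{otherwise.}
\end{cases}
\]
Since $\ell+2\le n/6$, we have $W\subset[n_1+n/6,\,n_2-n/6]$. So $W$ or $-W$ lies in $[n/6,n]\subset[\kappa/\eta,1/\eta]$. This is condition (i). The inclusion $W\subset[n_1,n_2]$ also gives $|T^jx-T^jy|=\eta$ for $j\in W$.

\subsubsection{Keeping the drift}
We have $A\eta\le2A\kappa/\ell\le c/(8\ell)$. Apply Lemma~\ref{twosided}(b), with $2\ell$ in place of $n$, to the points of the interval in~\eqref{eq:visit}. It shows that $T^j[x,y]$ is at distance at least $c/(8\ell)$ from $\Sigma$ whenever $k-\ell\le j<k$ or $k+2\le j<k+2+\ell$. By~\eqref{eq:integral} and Proposition~\ref{cancel} with $\rho=c/(8\ell)$,
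\[
|\Delta_j-p|\le H\eta\Bigl(\ell+\frac{8\ell}{c}\Bigr)\le\frac{18H\kappa}{c}<\vep\qquad(j\in W).
\]
This is the rest of condition (ii), and Theorem~\ref{main} follows from Proposition~\ref{criterion}.\qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{BBL} A.~Besbes, M.~Boshernitzan and D.~Lenz, \emph{Delone sets with finite local complexity: linear repetitivity versus positivity of weights}, Discrete Comput. Geom. 49 (2013); arXiv:1202.6023.

\bibitem{CC} J.~Chaika and D.~Constantine, \emph{Quantitative shrinking target properties for rotations and interval exchanges}, arXiv:1201.0941.

\bibitem{CR} J.~Chaika and D.~Robertson, \emph{Ergodicity of skew products over linearly recurrent IETs}, arXiv:1709.01575.

\bibitem{FK} B.~Fayad and A.~Kanigowski, \emph{Multiple mixing for a class of conservative surface flows}, Invent. Math. 203 (2016), 555--614.

\bibitem{FL} K.~Fr\k{a}czek and M.~Lema\'nczyk, \emph{On mild mixing of special flows over irrational rotations under piecewise smooth functions}, Ergodic Theory Dynam. Systems 26 (2006), 719--738.

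\bibitem{HMU} P.~Hubert, L.~Marchese and C.~Ulcigrai, \emph{Lagrange spectra in Teichm\"uller dynamics via renormalization}, Geom. Funct. Anal. 25 (2015); arXiv:1209.0183.

\bibitem{KK} A.~Kanigowski and J.~Ku\l{}aga-Przymus, \emph{Ratner's property and mild mixing for smooth flows on surfaces}, Ergodic Theory Dynam. Systems 36 (2016), 2512--2537; arXiv:1409.2987.

\bibitem{KKU} A.~Kanigowski, J.~Ku\l{}aga-Przymus and C.~Ulcigrai, \emph{Multiple mixing and parabolic divergence in smooth area-preserving flows on higher genus surfaces}, J. Eur. Math. Soc. 21 (2019), 3797--3855.

\bibitem{Ke} M.~Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.

\bibitem{KM} D.~H.~Kim and S.~Marmi, \emph{Bounded type interval exchange maps}, Nonlinearity 27 (2014); arXiv:1307.3511.

\bibitem{Ku} J.~Ku\l{}aga, \emph{On the self-similarity problem for smooth flows on orientable surfaces}, Ergodic Theory Dynam. Systems 32 (2012), 1615--1660.

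\bibitem{LP} J.~C.~Lagarias and P.~A.~B.~Pleasants, \emph{Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems 23 (2003), 831--867.

\bibitem{MMY} S.~Marmi, P.~Moussa and J.-C.~Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. 18 (2005), 823--872.

\bibitem{Ra} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. (2) 118 (1983), 277--313.

\bibitem{U1} C.~Ulcigrai, \emph{Weak mixing for logarithmic flows over interval exchange transformations}, J. Mod. Dyn. 3 (2009), 35--49.

\bibitem{U2} C.~Ulcigrai, \emph{Absence of mixing in area-preserving flows on surfaces}, Ann. of Math. (2) 173 (2011), 1743--1778.

\end{thebibliography}

\end{document}
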